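\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,microtype}

\newcommand{\vnten}{\overline\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\large
\title{A short proof of Gilbert's theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Daws, extending that of Gilbert for groups, describes the completely
bounded left multipliers of a locally compact quantum group by invariant pairs of
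adjointable maps between Hilbert C$^*$-modules, with equality of norms.  We give a
short proof.  The required factorisation is read off from the identity which defines
a multiplier, and the pair obtained is invariant automatically, because
$L^\infty(\G)\cap L^\infty(\hat\G)=\mathbb C1$.  No calculation with the pentagon
equation is made.  The representing element, which earlier proofs construct first,
comes out at the end.  The corresponding results for right multipliers and for the
antipode follow quickly.

(2020) Subject classification: 43A22, 46L67 (Primary); 46L07, 46L08 (Secondary).
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group.  By a theorem of Gilbert (see \cite{BF}, and
\cite{J} for Jolissaint's short proof) a function $f$ on $G$ is a completely bounded
multiplier of the Fourier algebra $A(G)$ exactly when
\[ f(s) = \big( \beta(t) \big| \alpha(st) \big) \qquad (s,t\in G) \]
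for some bounded continuous maps $\alpha,\beta$ from $G$ to a Hilbert space $K$.

In \cite{daws}, Daws extended this to any locally compact quantum group $\G$.  Now
$A(G)$ becomes $L^1(\hat\G)$, the maps $\alpha,\beta$ become adjointable operators
$C_0(\G)\rightarrow C_0(\G)\otimes K$, and the displayed formula becomes the
\emph{invariance} condition $(1\otimes\beta)^*(\Delta*\alpha)=a\otimes1$.  His main
result (Theorem~4.2 of \cite{daws}, with Propositions~4.1 and~5.3) is that the adjoints
of the completely bounded left multipliers of $L^1(\hat\G)$ are precisely the maps
\begin{equation}\label{eq:intro}
L(x) = \beta^*(x\otimes 1)\alpha \qquad (x\in L^\infty(\hat\G))
\end{equation}
coming from invariant pairs, that one can arrange $\|\alpha\|\|\beta\|=\|L\|_{cb}$,
and that the multiplier is represented by $a\in C^b(\G)$.

The shortest proof which we know in the literature has three stages.  First one finds
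the representing element $a$.  In \cite{daws} this is taken from the work of Junge,
Neufang and Ruan \cite[Corollary~4.4]{jnr}.  Daws later gave a quicker argument in
\cite[Proposition~3.2]{dawscp}, which combines a calculation with the pentagon equation
and the fact that invariant elements are scalar.  Next one builds $(\alpha,\beta)$ from
a dilation of $L$, and shows, by a second and longer calculation with the pentagon
equation, that the pair is invariant with respect to $a$.  Finally one proves
\eqref{eq:intro}, by showing that its right-hand side comes from a multiplier which is
also represented by $a$.

Our observation is that one should begin with \eqref{eq:intro}.  For Daws's pair, this
formula is the definition of a left multiplier, conjugated by the multiplicative unitary
and compressed by a vector, so it can be proved before anything is known about $a$.
Once it is proved, invariance needs no calculation: \emph{any} pair for which
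\eqref{eq:intro} takes values in $L^\infty(\hat\G)$ is invariant.  This produces $a$,
and places it in $C^b(\G)$.  Both pentagon calculations thus disappear, as does the
final comparison of two multipliers.  Beyond the basic theory of quantum groups and
Hilbert C$^*$-modules, we quote only the dilation theorem for normal completely bounded
maps, which the earlier proofs use as well.

The ingredients have precedents, and what we claim as new is the way in which they are
combined.  The formulas for $\alpha$ and $\beta$ are those of \cite{daws}, and for groups
go back to \cite{J}.  Conjugating the multiplier identity by the multiplicative unitary
is how $L$ is extended to $\mc B(L^2(\G))$ in \cite[Proposition~4.3]{jnr}; see also
\cite[Proposition~3.3 and Section~5.1]{dawscp} and \cite{kal}.  The device of placing one
leg of an operator in $L^\infty(\G)\cap L^\infty(\hat\G)$ comes from
\cite[Proposition~3.2]{jnr}.  Alaghmandan, Todorov and Turowska use it in
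\cite[Section~3]{att} to characterise the bimodule maps which preserve
$L^\infty(\hat\G)$, and Proposition~\ref{prop:auto} is a close relative of these results.

Sections~\ref{sec:lcqg} and~\ref{sec:modules} contain background, and the proof is in
Section~\ref{sec:left}.  Section~\ref{sec:right} deals with right multipliers and the
antipode.  We keep the conventions of \cite{daws}, so inner products are conjugate-linear
in the first variable, but we assume no result of that paper.

\section{Quantum groups and their multipliers}\label{sec:lcqg}

Our references for locally compact quantum groups are \cite{kv,kvvn}.  Fix such a
quantum group $\G$, with coproduct $\Delta$ and left Haar weight $\varphi$, and put
$H=L^2(\G)$.  The von Neumann algebras $L^\infty(\G)$ and $L^\infty(\hat\G)$ act on $H$,
and have preduals $L^1(\G)$ and $L^1(\hat\G)$.  The C$^*$-algebra $C_0(\G)$ acts
non-degenerately on $H$, and its multiplier algebra $C^b(\G)$ is contained in
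$L^\infty(\G)$.  The multiplicative unitary $W$ belongs both to
$L^\infty(\G)\vnten L^\infty(\hat\G)$ and to $M(C_0(\G)\otimes\mc B_0(H))$, where
$\mc B_0(H)$ denotes the compact operators.  With $\sigma$ the flip on $H\otimes H$,
\begin{equation}\label{eq:coproducts}
\Delta(y) = W^*(1\otimes y)W, \qquad \sigma\hat\Delta(x)\sigma = W(x\otimes 1)W^*
\qquad (y\in L^\infty(\G),\ x\in L^\infty(\hat\G)).
\end{equation}
The product on $L^1(\hat\G)$ is the pre-adjoint of $\hat\Delta$, and
\[ \hat\lambda:L^1(\hat\G)\rightarrow C_0(\G); \quad
\hat\omega\mapsto(\iota\otimes\hat\omega)(W^*) \]
is an injective homomorphism with dense range.  Injectivity means that the slices
$(\omega\otimes\iota)(W^*)$, for $\omega\in L^1(\G)$, are $\sigma$-weakly dense in
$L^\infty(\hat\G)$.

The following standard fact is recorded in \cite[Section~1]{kvvn}.  We recall how it
reflects the invariance of $\varphi$.

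\begin{lemma}\label{lem:scalars}
We have $L^\infty(\G)\cap L^\infty(\hat\G)=\mathbb C1$.
\end{lemma}
\begin{proof}
Let $p\neq1$ be a projection in the intersection.  The right regular representation is a
unitary $V\in L^\infty(\hat\G)'\vnten L^\infty(\G)$ with $\Delta(y)=V(y\otimes1)V^*$ for
$y\in L^\infty(\G)$, so $\Delta(p)=p\otimes1$.  Pick a normal state $\omega$ with
$\omega(p)=0$.  Left invariance holds on all positive elements
\cite[Proposition~3.1]{kvvn}, and gives
$\varphi(p)=\varphi((\omega\otimes\iota)\Delta(p))=0$.  Hence $p=0$.
\end{proof}

\subsection{Multipliers and dilations}

A \emph{completely bounded left multiplier} of $L^1(\hat\G)$ is a bounded linear map
$L_*$ on $L^1(\hat\G)$ with $L_*(\hat\omega_1\hat\omega_2)=L_*(\hat\omega_1)\hat\omega_2$
for all $\hat\omega_1,\hat\omega_2$, whose adjoint $L$ is completely bounded.  Right
multipliers are defined symmetrically.  In terms of $L$, the multiplier identity is
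$\hat\Delta L=(L\otimes\iota)\hat\Delta$.  By \eqref{eq:coproducts}, it is the same to
say that
\begin{equation}\label{eq:mult}
(\iota\otimes L)\big( W(x\otimes1)W^* \big) = W(L(x)\otimes 1)W^*
\qquad (x\in L^\infty(\hat\G)).
\end{equation}

A linear map $L_*$ on $L^1(\hat\G)$ is \emph{represented} by $a\in L^\infty(\G)$ if
$\hat\lambda(L_*(\hat\omega))=a\hat\lambda(\hat\omega)$ for all $\hat\omega$.  There is
at most one such $a$, by non-degeneracy.  As $\hat\lambda$ is an injective homomorphism,
a represented map satisfies the left multiplier identity.

We use the dilation theorem for completely bounded maps in its normal form.

\begin{theorem}\label{thm:dilation}
Let $N\subseteq\mc B(H)$ be a von Neumann algebra, and let $L:N\rightarrow\mc B(H)$ be
normal and completely bounded.  There are a Hilbert space $K_0$ and
$P,Q\in\mc B(H,H\otimes K_0)$ with $\|P\|\|Q\|=\|L\|_{cb}$ and $L(x)=Q^*(x\otimes1)P$
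for $x\in N$.
\end{theorem}

This is \cite[Theorem~8.4]{paulsen}, after discarding the singular part of the
representation and embedding the normal part in an amplification
\cite[Theorems~III.2.14 and~IV.5.5]{tak}.  Whenever $L(x)=Q^*(x\otimes1)P$, we have
$\|L\|_{cb}\leq\|P\|\|Q\|$ and
\begin{equation}\label{eq:amplify}
(\iota\otimes L)(X) = (1\otimes Q)^* X_{12} (1\otimes P) \qquad (X\in\mc B(H)\vnten N),
\end{equation}
where $X_{12}=X\otimes1$.  Indeed, both sides are normal in $X$, and they agree on
elementary tensors.

\section{Adjointable maps as operators}\label{sec:modules}

Let $A$ be a C$^*$-algebra acting faithfully and non-degenerately on $H$.  For a Hilbert
space $K$, let $A\otimes K$ be the standard Hilbert $A$-module.  Its algebra of
adjointable operators is
\[ \mc L(A\otimes K)=M(A\otimes\mc B_0(K))\subseteq\mc B(H\otimes K), \]
see \cite{lance}.  Taking $K=K_1\oplus K_2$ and passing to a corner, we regard the
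members of $\mc L(A\otimes K_1,A\otimes K_2)$ as operators from $H\otimes K_1$ to
$H\otimes K_2$.  This identification preserves norms, products and adjoints.  It is
written $\alpha\mapsto\tilde\alpha$ in \cite{daws}, but we omit the tilde.  The operator
$1\otimes P$ is adjointable for each $P\in\mc B(K_1,K_2)$, and the amplification
$T\otimes1$ of an adjointable operator $T$ is adjointable.

Now let $A=C_0(\G)$ and $\alpha\in\mc L(A,A\otimes K)$.  Applying $\Delta\otimes\iota$ to
$\alpha$, viewed in a corner of $M(A\otimes\mc B_0(\mathbb C\oplus K))$, defines
$\Delta*\alpha\in\mc L(A\otimes A,A\otimes A\otimes K)$.  The formula
$(\Delta\otimes\iota)(T)=W_{12}^*(1\otimes T)W_{12}$ holds for elementary tensors $T$, and
hence, by non-degeneracy, for all multipliers.  Thus
\begin{equation}\label{eq:star}
\Delta*\alpha = W_{12}^*(1\otimes\alpha)W.
\end{equation}
(In \cite{daws} the copy of $\mathbb C$ is taken inside $K$, which leads to the same
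formula.)  For a group, $\alpha$ is a bounded continuous function $G\rightarrow K$, and
$(\Delta*\alpha)(s,t)=\alpha(st)$.

\begin{definition}[{\cite[Section~4]{daws}}]
A pair $(\alpha,\beta)$ in $\mc L(C_0(\G),C_0(\G)\otimes K)$ is \emph{invariant}, with
respect to $a\in C^b(\G)$, if the element $(1\otimes\beta)^*(\Delta*\alpha)$ of
$M(C_0(\G)\otimes C_0(\G))$ equals $a\otimes1$.
\end{definition}

\section{Left multipliers}\label{sec:left}

We first show that invariance is just a condition on the range of the induced map.

\begin{proposition}\label{prop:auto}
Let $\alpha,\beta\in\mc L(C_0(\G),C_0(\G)\otimes K)$, and let
$L:L^\infty(\hat\G)\rightarrow\mc B(H)$ be the normal completely bounded map
$x\mapsto\beta^*(x\otimes1)\alpha$.  These conditions are equivalent:
\begin{enumerate}
\item $L$ takes values in $L^\infty(\hat\G)$;
\item $(\alpha,\beta)$ is invariant with respect to some $a\in C^b(\G)$;
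\item $L$ is the adjoint of a completely bounded left multiplier $L_*$ of $L^1(\hat\G)$.
\end{enumerate}
When they hold, $L_*$ is represented by $a$.
\end{proposition}
\begin{proof}
Put $Z=(1\otimes\beta)^*(\Delta*\alpha)$, so that
$Z\in M(C_0(\G)\otimes C_0(\G))\subseteq L^\infty(\G)\vnten L^\infty(\G)$.
By \eqref{eq:star} and \eqref{eq:amplify},
\begin{equation}\label{eq:Z}
Z = (\iota\otimes L)(W^*)\,W.
\end{equation}

If (i) holds, then \eqref{eq:Z} shows that $Z$ also lies in
$L^\infty(\G)\vnten L^\infty(\hat\G)$.  By Lemma~\ref{lem:scalars}, every slice
$(\omega\otimes\iota)(Z)$ is scalar, so $Z=a\otimes1$ for some $a\in L^\infty(\G)$.  As
$a\otimes1$ multiplies $C_0(\G)\otimes C_0(\G)$, we have $a\in C^b(\G)$, which gives (ii).

If (ii) holds, then \eqref{eq:Z} becomes
\begin{equation}\label{eq:symbol}
(\iota\otimes L)(W^*) = (a\otimes1)W^*.
\end{equation}
Slicing the first leg shows that $L$ sends a $\sigma$-weakly dense subspace of
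$L^\infty(\hat\G)$ into $L^\infty(\hat\G)$.  By normality, $L$ maps $L^\infty(\hat\G)$
to itself, and has a pre-adjoint $L_*$.  Slicing the second leg now gives
$\hat\lambda(L_*(\hat\omega))=a\hat\lambda(\hat\omega)$ for all $\hat\omega$.  So $L_*$
is represented by $a$, and (iii) holds.  Trivially (iii) implies (i).
\end{proof}

It remains only to factorise a given multiplier through adjointable maps.

\begin{theorem}[Daws]\label{thm:main}
Let $L_*$ be a completely bounded left multiplier of $L^1(\hat\G)$, with adjoint $L$.
There are a Hilbert space $K$ and maps $\alpha,\beta\in\mc L(C_0(\G),C_0(\G)\otimes K)$
with $\|\alpha\|\|\beta\|=\|L\|_{cb}$ and
\[ L(x)=\beta^*(x\otimes1)\alpha \qquad (x\in L^\infty(\hat\G)). \]
The pair $(\alpha,\beta)$ is invariant with respect to an element $a\in C^b(\G)$, and
$a$ represents $L_*$.
\end{theorem}
\begin{proof}
Take $K_0,P,Q$ from Theorem~\ref{thm:dilation}, and let $K=H\otimes K_0$.  Choose a unit
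vector $\xi_0\in H$, let $j:H\rightarrow H\otimes H$ be the isometry
$\xi\mapsto\xi\otimes\xi_0$, and set
\[ \alpha = W_{12}^*(1\otimes P)Wj, \qquad \beta = W_{12}^*(1\otimes Q)Wj. \]
As $W\in\mc L(C_0(\G)\otimes H)$, each factor is adjointable, and so
$\alpha,\beta\in\mc L(C_0(\G),C_0(\G)\otimes K)$.  For $x\in L^\infty(\hat\G)$, using
\eqref{eq:amplify} and then the multiplier identity \eqref{eq:mult},
\[ \beta^*(x\otimes1)\alpha
= j^*W^*\,(\iota\otimes L)\big( W(x\otimes1)W^* \big)\,Wj
= j^*(L(x)\otimes1)j = L(x). \]
Hence $\|L\|_{cb}\leq\|\alpha\|\|\beta\|\leq\|P\|\|Q\|=\|L\|_{cb}$.  Since $L$ takes
values in $L^\infty(\hat\G)$, the remaining claims follow from
Proposition~\ref{prop:auto}.
\end{proof}

In \cite[Theorem~4.2]{daws}, the hypothesis is that $L_*$ is a completely bounded map
represented by some element of $L^\infty(\G)$.  Such a map is a left multiplier, so
Theorem~\ref{thm:main} applies, and by uniqueness the given element is our
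$a\in C^b(\G)$.  We have therefore proved that theorem, the characterisation
\cite[Proposition~4.1]{daws}, and the left-hand case of \cite[Proposition~5.3]{daws}.

The argument of \cite[Proposition~3.2]{dawscp} for the existence of $a$ also covers
quantum groups arising from manageable multiplicative unitaries.  We make no claim in
that wider setting, as we have justified Lemma~\ref{lem:scalars} by using the Haar
weight.

\section{Right multipliers and the antipode}\label{sec:right}

Right multipliers are reduced to left ones in the usual way, as in
\cite[Lemma~5.2]{daws}.  The unitary antipodes $\kappa$ and $\hat\kappa$ are involutive
normal $*$-anti-automorphisms of $L^\infty(\G)$ and $L^\infty(\hat\G)$.  The map $\kappa$
preserves $C_0(\G)$ and $C^b(\G)$, the pre-adjoint $\hat\kappa_*$ reverses the product of
$L^1(\hat\G)$, and $\kappa\hat\lambda=\hat\lambda\hat\kappa_*$.

\begin{corollary}
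Let $R_*$ be a completely bounded right multiplier of $L^1(\hat\G)$.  There is
$c\in C^b(\G)$ with $\hat\lambda(R_*(\hat\omega))=\hat\lambda(\hat\omega)c$ for all
$\hat\omega\in L^1(\hat\G)$.
\end{corollary}
\begin{proof}
The map $L_*=\hat\kappa_*R_*\hat\kappa_*$ is a left multiplier.  It is completely
bounded, as the $n$th amplifications of $L$ and $R$ are conjugate under the isometry
$[x_{kl}]\mapsto[\hat\kappa(x_{lk})]$ of $M_n(L^\infty(\hat\G))$.  By
Theorem~\ref{thm:main}, some $a\in C^b(\G)$ represents $L_*$, and then
\[ \hat\lambda(R_*(\hat\omega)) = \kappa\big( a\hat\lambda(\hat\kappa_*(\hat\omega)) \big)
= \hat\lambda(\hat\omega)\kappa(a). \qedhere \]
\end{proof}

That an invariant pair stays invariant when its two maps are exchanged is proved in
\cite[Section~5.1]{daws} by way of the opposite quantum group.  It is immediate from
condition (i) of Proposition~\ref{prop:auto}.

\begin{corollary}\label{cor:swap}
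If $(\alpha,\beta)$ is invariant and induces $L$, then $(\beta,\alpha)$ is invariant and
induces the map $L^\dagger:x\mapsto L(x^*)^*$.
\end{corollary}
\begin{proof}
For $x\in L^\infty(\hat\G)$, we have
$\alpha^*(x\otimes1)\beta=L(x^*)^*\in L^\infty(\hat\G)$.
\end{proof}

We end by recovering the link with the antipode $S$ from \cite[Theorem~5.9]{daws}.  We
follow a route suggested after that theorem; compare also \cite[Section~4]{dkv}.  Recall
that $S=\kappa\tau_{-i/2}$ is a closed operator on $C_0(\G)$, where $(\tau_t)$ is the
scaling group.  The elements $(\iota\otimes\hat\omega)(W)$ form a core for $S$, which
sends them to $(\iota\otimes\hat\omega)(W^*)$, see \cite[Proposition~8.3]{kv}.  Write
$\overline S$ for the strict closure of $S$ in $C^b(\G)$.

\begin{corollary}
Let $(\alpha,\beta)$ be invariant with respect to $a$, and let $(\beta,\alpha)$ be
invariant with respect to $b$.  Then $b^*\in D(\overline S)$ and $\overline S(b^*)=a$.
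\end{corollary}
\begin{proof}
Applying \eqref{eq:symbol} to $L^\dagger$ and taking adjoints gives
$(\iota\otimes L)(W)=W(b^*\otimes1)$.  So if $y=(\iota\otimes\hat\omega)(W)$, then
$yb^*=(\iota\otimes L_*(\hat\omega))(W)$ lies in $D(S)$, and
\[ S(yb^*)=\hat\lambda(L_*(\hat\omega))=a\hat\lambda(\hat\omega)=aS(y). \]
As such $y$ form a core, $yb^*\in D(S)$ and $S(yb^*)=aS(y)$ for every $y\in D(S)$.

Let $(e_k)$ be a contractive approximate identity of $C_0(\G)$, and put
$y_k=\pi^{-1/2}\int e^{-t^2}\tau_t(e_k)\,dt$.  Then $y_k\in D(S)$, with
\[ S(y_k)=\pi^{-1/2}\int e^{-(t+i/2)^2}\kappa(\tau_t(e_k))\,dt. \]
Both kernels are integrable, with integral $1$ after normalisation, and
$\tau_t(e_k)\rightarrow1$ strictly, uniformly for $t$ in compact sets.  Hence the bounded
nets $(y_k)$ and $(S(y_k))$ tend strictly to $1$.  It follows that $y_kb^*\rightarrow b^*$
and $S(y_kb^*)=aS(y_k)\rightarrow a$ strictly.
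\end{proof}

\begin{thebibliography}{99}
\normalsize

\bibitem{att} M. Alaghmandan, I.\,G. Todorov, L. Turowska,
Completely bounded maps and invariant subspaces, arXiv:1709.00118.

\bibitem{BF} M. Bo\.zejko, G. Fendler,
Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a
locally compact group, \emph{Boll. Un. Mat. Ital. A (6)} 3 (1984) 297--302.

\bibitem{daws} M. Daws,
Multipliers of locally compact quantum groups via Hilbert C$^*$-modules,
\emph{J. Lond. Math. Soc. (2)} 84 (2011) 385--407; arXiv:1004.0215.

\bibitem{dawscp} M. Daws,
Completely positive multipliers of quantum groups,
\emph{Internat. J. Math.} 23 (2012); arXiv:1107.5244.

\bibitem{dkv} M. Daws, J. Krajczok, C. Voigt,
The approximation property for locally compact quantum groups, arXiv:2305.04894.

\bibitem{J} P. Jolissaint,
A characterization of completely bounded multipliers of Fourier algebras,
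\emph{Colloq. Math.} 63 (1992) 311--313.

\bibitem{jnr} M. Junge, M. Neufang, Z.-J. Ruan,
A representation theorem for locally compact quantum groups,
\emph{Internat. J. Math.} 20 (2009) 377--400.

\bibitem{kal} M. Kalantar,
Representation of left centralizers for actions of locally compact quantum groups,
arXiv:1304.4142.

\bibitem{kv} J. Kustermans, S. Vaes,
Locally compact quantum groups,
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 33 (2000) 837--934.

\bibitem{kvvn} J. Kustermans, S. Vaes,
Locally compact quantum groups in the von Neumann algebraic setting,
\emph{Math. Scand.} 92 (2003) 68--92; arXiv:math/0005219.

\bibitem{lance} E.\,C. Lance,
\emph{Hilbert C$^*$-modules}, Cambridge University Press, 1995.

\bibitem{paulsen} V. Paulsen,
\emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{tak} M. Takesaki,
\emph{Theory of operator algebras I}, Springer, 1979.

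\end{thebibliography}

\end{document}
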